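# Exact Bias of Inverse Ising Estimates Throughout the Paramagnetic Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudo-likelihood maximisation (PLM) makes an Ising model inferred from finite data look colder than its source. For the Sherrington–Kirkpatrick (SK) model this effect has been observed in simulations and described by an empirical fit. We determine it rigorously at every temperature $T>1$, when the number of samples $B$ is proportional to the number of spins $N$. The main result is a formula for the temperature $T^*$ of the symmetrised PLM couplings. It rests on a closed expression for the covariance between the two estimates of each coupling. We prove that $T^*<T$, and that $T^*$ vanishes continuously at a sharp separation threshold. Every paramagnetic state-point therefore has a sample size at which it is assigned the critical temperature. We also compute the $1/B$ bias prefactor and show how to estimate the whole bias from the data.

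## I. Introduction

Inverse Ising inference reconstructs pairwise couplings from observed binary configurations [1]. In the widely used PLM method, each spin is regressed on all the others, and the two resulting estimates of each coupling are averaged [2]. The fitted model is often used to judge how close the observed system is to a phase transition.

Kloucek *et al.* [3] showed numerically that this judgement is unreliable. In their SK simulations the inferred temperature was too low, approached the true one at rate $1/B$, and collapsed when the regressions became separated. They described the dependence on $B$ by a heuristic arctangent law. The prefactor of the bias and the onset of separation were measured but not derived.

The closest theoretical work is that of Berg [4] and of Bachschmid-Romano and Opper [5]. They used the replica method and a Gaussian cavity assumption to obtain the error of a *single* regression. In statistics, single logistic regressions are understood for Gaussian covariates [6], Gaussian mixtures [7] and classes of concentrated covariates [8]. Learning guarantees for the SK model [9] bound the sample size but do not give the bias.

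None of these results determines the temperature of the model that PLM returns. That temperature depends on the covariance between different regressions. The covariance is of leading order, because all regressions use the same data and the response in one is a covariate in another. Here we compute it and obtain the inferred temperature exactly. Along the way we prove the single-regression replica prediction for the SK model.

Section II fixes the setting. Section III states the main result and derives its consequences near criticality. Section IV estimates the bias from data, and Section V proves the main theorem. The work is entirely analytical.

## II. Background: pseudo-likelihood inference of SK models

Let $\beta=1/T$. The matrix $J$ is symmetric with zero diagonal. Its entries $J_{ij}$, $i<j$, are independent Gaussians of mean $\beta\mu/N$ and variance $\beta^2/N$. Configurations $s\in\{\pm1\}^N$ have probability proportional to $\exp(\frac12s^\top Js)$, and $\langle\cdot\rangle$ denotes the corresponding average. The data are independent configurations $s^1,\dots,s^B$, which form the rows of a matrix $S$. Throughout,
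$$T>1,\qquad 0\le\mu<1,\qquad N/B\to\kappa\in(0,\infty).$$

With $\ell(x)=\ln(1+e^{-2x})$, PLM computes for each spin
$$w_i=\operatorname*{argmin}_{w\perp e_i}\ \frac1B\sum_{a=1}^B\ell(s_i^a\,w\cdot s^a).\tag{1}$$
A field may also be fitted, by adding a constant to $w\cdot s^a$. Our results hold either way. The regression is *separated* if some $w$ makes every margin $s_i^a\,w\cdot s^a$ positive. In that case (1) has no solution.

Let $W$ have columns $w_i$. As in [3], the inferred couplings, temperature and error are
$$J^*=\tfrac12(W+W^\top),\qquad T^*=\frac1{\sqrt N\sigma^*},\qquad\varepsilon=\frac{\|J^*-J\|_F}{\|J\|_F},\tag{2}$$
where $\sigma^*$ is the standard deviation of the off-diagonal entries of $J^*$. We write $\tau(A)=N^{-1}\operatorname{tr}A$, and $\|A\|$ for the operator norm.

We use four known results. The first two concern $\mu=0$ and fixed $\beta<1$.

**(F1)** With probability tending to one, $\operatorname{Var}(g)\le c_\beta\sum_k\langle(\partial_kg)^2\rangle$ for every function $g$. Here $\partial_kg$ is half the difference of $g$ between $s_k=1$ and $s_k=-1$. This follows from the spectral gap theorem of the preprint [10]. For $\beta<1/4$ it was proved in [11].

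**(F2)** The correlation matrix $C=\langle ss^\top\rangle$ satisfies $\|C-((1+\beta^2)I-J)^{-1}\|\to0$ in probability [12].

**(F3)** Let $S$ have $B\asymp N$ independent rows of length $\sqrt N$, with uniformly subexponential one-dimensional marginals. There is $\delta>0$ such that, with probability $1-O(e^{-c\sqrt N})$, we have $\frac N2|z|^2\le|S^\top z|^2\le2N|z|^2$ for all $z$ with at most $\delta N$ nonzero entries [13].

**(F4)** If i.i.d. isotropic vectors satisfy $\operatorname{Var}(x^\top Ax)=o(N^2)$ for all $A$ of bounded norm, their sample covariance obeys the Marchenko–Pastur law [14].

## III. PLM bias near criticality

### A. Inferred temperature and separation

Let $U\sim\mathcal N(\beta^2,\beta^2)$ and $G\sim\mathcal N(0,1)$ be independent, and put $\rho=-\ell'=1-\tanh$. For $\gamma>0$, let $p_\gamma(x)$ solve $p=x+\gamma\rho(p)$, and set $f_\gamma=\rho\circ p_\gamma$. With $X=mU+\sigma G$, consider
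$$\gamma\,\mathbb Ef_\gamma(X)=\kappa m,\qquad\gamma^2\,\mathbb Ef_\gamma(X)^2=\kappa\sigma^2,\qquad-\gamma\,\mathbb Ef_\gamma'(X)=\kappa.\tag{3}$$
Writing $x_-=\max(-x,0)$, define
$$\kappa_c=\min_{t\in\mathbb R}\mathbb E(tU+G)_-^2\le\tfrac12.\tag{4}$$

**Theorem 1.** *Suppose $\kappa<\kappa_c$. Then (3) has a unique solution with $\sigma,\gamma>0$. With probability tending to one, all $N$ regressions have unique finite solutions. In probability,*
$$\tau(JW)\to m\beta^2,\qquad\tau(W^\top W)\to m^2\beta^2+(1+\beta^2)\sigma^2,\qquad\tau(W^2)\to m^2\beta^2+\chi,\tag{5}$$
*where*
$$\chi=(1+\beta^2)^2\,m^2\,\frac{\kappa}{1-\kappa}.$$
*Moreover, $T^*\to T^*_\kappa$ and $\varepsilon\to\varepsilon_\kappa$, with*
$$\boxed{\ \frac1{(T_\kappa^*)^2}=m^2\beta^2+\frac{(1+\beta^2)\sigma^2}2+\frac{(1+\beta^2)^2m^2\kappa}{2(1-\kappa)}\ }\tag{6}$$
*and $\varepsilon_\kappa^2=(m-1)^2+[(1+\beta^2)\sigma^2+\chi]/(2\beta^2)$.*

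*If $\kappa>\kappa_c$, any given regression is separated with probability tending to one.*

Thus $W$ consists of the inflated signal $mJ$ and noise of average variance $(1+\beta^2)\sigma^2/N$ per entry. The noise in $W_{ij}$ and $W_{ji}$ has average covariance $\chi/N$.

Equations (3) and (4) are those of a Gaussian mixture [7], and the first two limits in (5) are the replica predictions of [5]. To our knowledge, the third limit and formula (6) have not been obtained before, even heuristically.

### B. The effective scalar problem

We analyse (3) through a convex program, a device also used in [15]. For $\lambda\ge0$, minimise
$$\mathbb E\,\ell(X+D)+\tfrac\lambda2\mathbb EX^2,\qquad X=mU+\sigma G,\tag{7}$$
over $m\in\mathbb R$, $\sigma\ge0$ and random variables $D$ with $\|D\|_2\le\sqrt\kappa\,\sigma$. We abbreviate $f=f_\gamma(X)$ and $f'=f'_\gamma(X)$.

**Lemma 1.** *Let $\lambda>0$, or let $\lambda=0$ and $\kappa<\kappa_c$. Then (7) has a unique minimiser. It has $D=\gamma f$, where $(m,\sigma,\gamma)$ is the unique solution with $\sigma,\gamma>0$ of*
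$$\mathbb E[Uf]=\lambda m\,\mathbb EU^2,\qquad\gamma(\lambda-\mathbb Ef')=\kappa,\qquad\gamma^2\mathbb Ef^2=\kappa\sigma^2.\tag{8}$$
*This solution is continuous in $(\beta,\kappa,\lambda)$, and $\eta:=\mathbb Ef-\lambda m\beta^2$ equals $\kappa m/\gamma$. If $\kappa>\kappa_c$, then $\mathbb E(1-p_\gamma(X))_+^2\to0$ as $\lambda\downarrow0$.*

*Proof.* For $\lambda>0$ the objective is coercive. For $\kappa<\kappa_c$, no nonzero feasible point has $X+D\ge0$. By weak compactness, $\mathbb E(X+D)_-\ge c(|m|+\sigma)$, locally uniformly in the parameters. Since $\ell(x)\ge2x_-$, the objective is again coercive. A minimiser therefore exists.

At $\sigma=0$, increasing $\sigma$ with $D$ proportional to $\rho(mU)$ lowers the objective to first order. Hence $\sigma>0$. Because $\ell$ is strictly decreasing, the constraint is active and $D=\gamma\rho(X+D)$ for some $\gamma>0$. This says that $D=\gamma f$. Differentiating in $m$ and $\sigma$ at fixed $D/\sigma$, and using $\mathbb E[Gf]=\sigma\mathbb Ef'$, gives (8). Conversely, (8) gives the optimality conditions of this convex program.

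For $\lambda>0$, uniqueness follows from strict convexity. For $\lambda=0$, two minimisers share $X+D$, and therefore share $\hat D=D/\sigma$. Then $(m-m')U+(\sigma-\sigma')(G+\hat D)=0$. Pairing with $G$ and using $\|\hat D\|_2<1$ gives $\sigma=\sigma'$, and then $m=m'$.

Continuity of $(m,\sigma)$ follows from uniqueness, local boundedness and weak lower semicontinuity. Continuity of $\gamma$ follows because $\mathbb E(p_\gamma(X)-X)^2$ increases strictly from $0$ to $\infty$ with $\gamma$.

Gaussian integration by parts gives $\mathbb E[Uf]=\beta^2(\mathbb Ef+m\mathbb Ef')$. This yields $\eta=\kappa m/\gamma$, and shows that (8) reduces to (3) at $\lambda=0$.

Finally, let $\kappa>\kappa_c$. For suitable $t$ and $\delta>0$, the point $(m,\sigma,D)=(t,1,(tU+G)_-+\delta)$ is feasible and has $X+D\ge\delta$. Multiplying it by $\delta^{-1}\ln(1/\lambda)$ shows that the minimum is $O(\lambda\ln^2\lambda)$. At the minimiser, $Y=(1-p_\gamma(X))_+$ is bounded both by a multiple of $\ell(p_\gamma(X))$ and by $1+|X|$. So $\mathbb EY=O(\lambda\ln^2\lambda)$ and $\mathbb EY^3=O(|\ln\lambda|^3)$. Cauchy–Schwarz gives $\mathbb EY^2\to0$. ∎

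### C. Apparent criticality

**Corollary 1.** *For every $\kappa<\kappa_c$ we have $m>1$ and*
$$\frac1{(T^*_\kappa)^2}>\frac1{T^2}+(1+\beta^2)^2\frac\kappa{1-\kappa}.\tag{9}$$
*The function $T^*_\kappa$ is continuous. It tends to $T$ as $\kappa\downarrow0$ and to $0$ as $\kappa\uparrow\kappa_c$. In particular, it equals $1$ for some $\kappa$.*

*Proof.* We first show that $F(x)=e^xf_\gamma(x)$ satisfies $F(x)>F(x')$ whenever $x>x'$ and $x+x'<0$. Write $p_\gamma(x)=c+d$ and $p_\gamma(x')=c-d$, with $d>0$, and put $t_\pm=\tanh(c\pm d)$. Since $\ln F=\gamma\tanh p_\gamma-\ln\cosh p_\gamma-\gamma$, we need
$$\gamma(t_+-t_-)>2\operatorname{artanh}(\tanh c\,\tanh d).$$
This is clear for $c\le0$. The condition $x+x'<0$ reads $2c<\gamma(2-t_+-t_-)$. So for $c>0$,
$$\gamma(t_+-t_-)>\frac{2c\sinh2d}{\cosh2d+e^{-2c}}\ge2c\tanh d\ge2\operatorname{artanh}(\tanh c\,\tanh d),$$
where the last step uses convexity of $\operatorname{artanh}$ on $[0,1)$.

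Now put $Q=\beta^2+\sigma^2$. Integrating by parts and shifting the Gaussian mean,
$$\mathbb E[Uf_\gamma(U+\sigma G)]=\beta^2\,\mathbb E\big[(e^{-x}F')(\beta^2+\sqrt QG)\big]=c'\,\mathbb E\big[G\,F(-\sigma^2+\sqrt QG)\big]$$
with $c'>0$. The last expectation is positive, as one sees by pairing $G$ with $-G$. The function $u\mapsto\mathbb E[Uf_\gamma(uU+\sigma G)]$ is decreasing and vanishes at $u=m$. Hence $m>1$.

By (3), the inner products of $D=\gamma f$ with the orthonormal variables $1$, $(U-\beta^2)/\beta$ and $G$ are $\kappa m$, $-\kappa m\beta$ and $-\kappa\sigma$. Bessel's inequality gives $\kappa\sigma^2\ge\kappa^2[m^2(1+\beta^2)+\sigma^2]$. This is $(1+\beta^2)\sigma^2\ge\chi$, and (9) follows.

As $\kappa\downarrow0$, every limit of $(m,\sigma)$ minimises $\mathbb E\ell(mU+\sigma G)$. The density of $U$ gives $\mathbb Eg(U)=\mathbb E[g(U)\tanh U]$ for odd $g$. Hence $\mathbb E[U\rho(U)]=0$, and that minimiser is $(1,0)$.

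If $(m,\sigma)$ stayed bounded along a sequence $\kappa\uparrow\kappa_c$, a limit point would minimise (7) at $\kappa_c$. No such minimiser exists. Indeed, with $t$ optimal in (4), adding $(t,1,(tU+G)_-)$ preserves feasibility and strictly lowers the objective. So (6) diverges. ∎

By (9), the limiting inferred temperature can lie in the paramagnetic range $T^*>1$ only if
$$\frac BN>\frac{2+\beta^2+\beta^4}{1-\beta^2}.$$
The right side behaves as $2/(T-1)$ near the transition. The number of samples per spin needed to identify the phase from $T^*$ therefore diverges at criticality.

### D. Dependence on sample size

**Corollary 2.** *Let $A=\mathbb E\operatorname{sech}^2U$ and $m_1=\mathbb E[U\operatorname{sech}^2U]\big/\big(A\,\mathbb E[U^2\operatorname{sech}^2U]\big)$. As $\kappa\downarrow0$,*
$$\frac1{(T^*_\kappa)^2}=\beta^2+(2\beta^2m_1+v)\,\kappa+o(\kappa),\qquad\varepsilon_\kappa^2=\frac{v\kappa}{\beta^2}+o(\kappa),\tag{10}$$
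*where $v=\frac12\big[(1+\beta^2)/A+(1+\beta^2)^2\big]$.*

*Proof.* We have $(m,\sigma)\to(1,0)$, and $\gamma\to0$ because $\mathbb ED^2=\kappa\sigma^2\to0$. The identity for odd functions gives $\mathbb E\rho(U)^2=A$. Then (3) yields $\gamma\sim\sigma^2\sim\kappa/A$. Insert $f_\gamma=\rho+\gamma\rho\rho'+O(\gamma^2)$ into $\mathbb E[Uf]=0$ and expand:
$$(m-1)\,\mathbb E[U^2\operatorname{sech}^2U]=\frac\kappa A\,\mathbb E[U\operatorname{sech}^2U\,(2\tanh U-1)]+o(\kappa).$$
The same identity reduces the expectation on the right to $\mathbb E[U\operatorname{sech}^2U]$. Hence $m=1+m_1\kappa+o(\kappa)$. Substituting in Theorem 1 gives (10). ∎

For large $N$, the slope of $N(\sigma^*)^2$ against $1/B$, which was fitted in [3], is therefore $b_1=N(2\beta^2m_1+v)$. This explains why the measured sample scale grows linearly with $N$.

Two other points in [3] need revision. The error $\varepsilon$ decays as $B^{-1/2}$, not as $B^{-1}$. Also, the arctangent law cannot be exact, because $T^*$ reaches zero at the positive sample size $B=N/\kappa_c$.

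## IV. Data-driven estimation of the bias

The bias depends on the unknown model only through $\beta$, which can be estimated without fitting any couplings. (A different data-based estimate of the cavity field variance was proposed in [5].) Define
$$\widehat{C^2}=\frac1{NB(B-1)}\sum_{a\ne b}(s^a\cdot s^b)^2,\qquad\hat\beta^2=1-1/\widehat{C^2}.\tag{11}$$

Take $\mu=0$ first. Given $J$, the statistic $\widehat{C^2}$ has mean $\tau(C^2)$. Its variance is $O(1/B)$, by the moment bound (12) below. By (F2) and the semicircle law, $\tau(C^2)\to1/(1-\beta^2)$. Hence $\hat\beta\to\beta$ for every $\kappa$, even beyond separation. Section V F extends this to $\mu<1$.

For $\kappa<\kappa_c$, Lemma 1 shows that solving (3) at $(\hat\beta,N/B)$ estimates $m$, $\sigma$ and $\chi$ consistently. One may then rescale $J^*$, and Theorem 1 gives the limiting effect of each factor:

- The factor $1/m$ removes the inflation of the signal.
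- The factor $\beta T_\kappa^*$ restores the true temperature.
- The factor $m\beta^2(T_\kappa^*)^2$ minimises the error, giving $\varepsilon^2=1-(m\beta T_\kappa^*)^2$.

Since $m\beta T_\kappa^*<1$, the three factors are distinct. No rescaling achieves two of these aims at once.

## V. Derivation of the main result

Until Section V F we take $\mu=0$ and fit no fields. We first add a ridge penalty to (1) and study the effect of removing one sample, following the method of El Karoui [16]. The symbol $\lesssim$ hides constants independent of $N$ and of the site indices.

### A. Statistics of one configuration

Put $K=C^{-1}$. By (F2) and $\|J\|\to2\beta$, both $C$ and $K$ have bounded norm, and $\|K-(1+\beta^2)I+J\|\to0$. By (F1),
$$\|v\cdot s\|_q\lesssim q|v|,\qquad\operatorname{Var}(s^\top As)\lesssim\|A\|_F^2.\tag{12}$$
The first bound is the exponential integrability implied by a Poincaré inequality [17]. The second follows from $\partial_k(s^\top As)=\sum_{j\ne k}(A_{kj}+A_{jk})s_j$. Applying (F3) to blocks of $\delta N$ rows gives $\|S\|\lesssim\sqrt N$, except with probability $O(e^{-c\sqrt N})$.

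For a symmetric law $\nu$ satisfying (12), with covariance $C^\nu$, and a fixed vector $v$, define
$$\varphi(w)=\nu(e^{\mathrm i(v+w)\cdot s}),\qquad V(w)=\nabla\varphi(w)+C^\nu w\,\varphi(w).$$
The Jacobian of $V$ is $-\nu\big((ss^\top-C^\nu)e^{\mathrm i(v+w)\cdot s}\big)+C^\nu w\nabla\varphi^\top$. Testing it against matrices and using (12) gives
$$\|DV(w)\|_F\lesssim1+|w|,\qquad|D^2V(w)[d,d]|\lesssim(1+|w|)\,|d|^2.\tag{13}$$

Let $J_i$ be column $i$ of $J$, and put $h_i=J_i\cdot s$ and $U_i=s_ih_i$.

**Lemma 2.** *For continuous $\Gamma$ of polynomial growth, in probability and uniformly in $i$,*
$$\langle\Gamma(U_i)\rangle\to\mathbb E\Gamma(U),\qquad\Big|\langle s\,s_i\Gamma(U_i)\rangle-\mathbb E\Gamma(U)\,e_i-\frac{\mathbb E[U\Gamma(U)]}{\beta^2}(C-I)e_i\Big|\to0.$$

*Proof.* Let $\nu$ be the Gibbs law with spin $i$ removed, and let $Z=\nu(\cosh h_i)$. The marginal law of the other spins is $Z^{-1}\cosh(h_i)\,\nu$. Since $Z^{-1}=\langle\operatorname{sech}h_i\rangle\gtrsim1$, the law $\nu$ is bounded by a constant times this marginal. It therefore inherits (12).

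Condition on any $\nu$ satisfying these bounds. The vector $J_i$ is still Gaussian. Take $v=0$, so that $V$ is odd and $V(tJ_i)$ has mean zero. The Gaussian Poincaré inequality and (13) give $\mathbb E|V(tJ_i)|^2\lesssim1/N$. Also, $\mathbb E\varphi(tJ_i)\to e^{-t^2\beta^2/2}$.

Both $V$ and $\varphi$ are Lipschitz on bounded sets, so Gaussian concentration allows a union bound over $i$. By Fourier inversion, for smooth compactly supported $\Gamma$ and $Y\sim\mathcal N(0,\beta^2)$,
$$\nu(\Gamma(h_i))=\mathbb E\Gamma(Y)+o(1),\qquad\nu(s\,\Gamma(h_i))=\beta^{-2}\,\mathbb E[Y\Gamma(Y)]\,C^\nu J_i+o(1).$$

Under the full model, $(s_is_j)_{j\ne i}$ has law $Z^{-1}e^{h_i}\nu$. Tilting $Y$ by $e^Y$ gives $U$. So we apply the last display to $e^u\Gamma(u)$. The uniform tail bound on $U_i$ from (12) forces $Z\to e^{\beta^2/2}$, and removes the restriction on the support of $\Gamma$. Finally, $\Gamma=1$ identifies $C^\nu J_i$ with $(C-I)e_i+o(1)$. ∎

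By passing to almost surely convergent subsequences, we may fix a deterministic sequence $J$ for which (F1), (F2) and Lemma 2 hold. We may also assume that $\max_i\big||J_i|-\beta\big|\to0$ and $\sum_{ij}J_{ij}^4\lesssim1$.

Expectations now refer to the samples. For random quantities, $O(r)$ means a bound $\lesssim r$ in every fixed $L^q$, and $o(1)$ means convergence to zero in $L^2$. The error terms that we multiply have bounded moments of all orders, so they tend to zero in every $L^q$.

### B. Removing one sample

Fix $\lambda>0$ and add $\frac\lambda2w^\top Cw$ to the objective (1). Until Section V E, $w_i$ is the penalised minimiser, $(m,\sigma,\gamma)$ solves (8), and constants may depend on $\lambda$. Comparison with $w=0$ gives $|w_i|\lesssim1$.

Define the margins $\xi_i^a=s_i^a\,w_i\cdot s^a$ and the residuals $\psi_i^a=s_i^a\rho(\xi_i^a)$. Stationarity reads
$$\frac1B\sum_a\psi_i^as^a=\lambda Cw_i+\hat\eta_ie_i,\qquad\hat\eta_i=\frac1B\sum_a\rho(\xi_i^a)-\lambda(Cw_i)_i.\tag{14}$$
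Let $R_i$ be the inverse Hessian on $e_i^\perp$, extended by zero, and put $\hat\gamma_i=\operatorname{tr}(CR_i)/B$. A superscript minus means that the first sample is omitted. We drop the sample index when it equals $1$, and drop $i$ when it is fixed.

**Lemma 3.** *We have*
$$w-w^-=\psi R^-s/B+O(N^{-1}),\qquad\xi=p_{\hat\gamma^-}(s_i\,w^-\!\cdot s)+o(1),\qquad Rs=\frac{R^-s}{1+\hat\gamma^-\ell''(\xi)}+o(\sqrt N).$$
*For deterministic $A$ of bounded norm, $\operatorname{tr}(A(R-R^-))/B=o(1)$.*

*Proof.* Put $g=s^\top R^-s/B$, which equals $\hat\gamma^-+o(1)$ by (12). Set $\tilde\psi=s_if_g(s_i\,w^-\!\cdot s)$ and $\tilde w=w^-+\tilde\psi R^-s/B$.

In the gradient at $\tilde w$, the contribution of the first sample cancels the linear Taylor term of the remaining objective. What is left has norm $\lesssim B^{-1}\|S\|(\sum_{b>1}d_b^4)^{1/2}$, where $d_b=s^b\cdot(\tilde w-w^-)$. Conditioning on the other samples and using (12) gives $d_b=O(N^{-1/2})$. The gradient is therefore $O(N^{-1})$, and strong convexity gives $w-\tilde w=O(N^{-1})$.

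It follows that $\psi-\tilde\psi=O(N^{-1/2})$, which proves the first two claims. It also follows that the largest change in any other margin is $o(1)$. Up to an error $o(1)$ in operator norm, the Hessian thus changes by $\ell''(\xi)ss^\top/B$ restricted to $e_i^\perp$. The Sherman–Morrison formula proves the remaining claims. ∎

For a symmetric scalar or vector function $Z$ of the samples, and $q\ge2$, the Efron–Stein and Burkholder inequalities give
$$\|Z-\mathbb EZ\|_q\lesssim\sqrt N\,\|Z-Z^-\|_q.\tag{15}$$
Write $\zeta_i=w_i-\mathbb Ew_i$ and $\zeta_i^-=w_i^--\mathbb Ew_i$. Lemma 3 and (15) imply, for bounded deterministic $v$ and $A$,
$$v\cdot\zeta_i=O(N^{-1/2}),\qquad\zeta_i^\top A\zeta_j=\mathbb E\,\zeta_i^\top A\zeta_j+O(N^{-1/2}).\tag{16}$$

The next lemma says that the noise $\zeta_i$ produces a Gaussian field on a fresh configuration. Related statements appear in [8,18]. We also need a vector version.

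**Lemma 4.** *Let $s$ be a fresh configuration, and let $y$ be a finite list of projections of $s$ on bounded deterministic vectors. Let $(Z_i,Z_j)$ be centred Gaussians, independent of $s$, with $\mathbb EZ_kZ_l=\mathbb E\,\zeta_k^\top C\zeta_l$. For $C^1$ functions $\Gamma$ with polynomially bounded gradient,*
$$\langle\Gamma(y,\zeta_i\cdot s,\zeta_j\cdot s)\rangle=\mathbb E\langle\Gamma(y,Z_i,Z_j)\rangle+o(1),$$
$$\langle s\,\Gamma(y,\zeta_i\cdot s)\rangle=\mathbb E\langle s\,\Gamma(y,Z_i)\rangle+C\zeta_i\,\mathbb E\langle\partial_Z\Gamma(y,Z_i)\rangle+o(1).$$
*The same holds with $\zeta^-$ in place of $\zeta$.*

*Proof.* Let $\omega$ be a fixed linear combination of $\zeta_i$ and $\zeta_j$. Form $\varphi$ and $V$ from the Gibbs law, with any $v$. For $A$ independent of the first sample, Lemma 3 shows that $A(\omega-\omega^-)$ has conditional $L^2$ norm $\lesssim\|A\|_F/N$, up to the remainder term in that lemma. Taylor's formula and (13) then show that $V(\omega)-V(\omega^-)$ has $L^2$ norm $\lesssim1/N$. By (15), $V(\omega)=\mathbb EV(\omega)+o(1)$. Likewise $\varphi(\omega)=\mathbb E\varphi(\omega)+o(1)$.

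Put $g(s)=\mathbb Ee^{\mathrm i\omega\cdot s}$. Then
$$\partial_kg=\mathrm i\,\mathbb E[\omega_ke^{\mathrm i\omega\cdot s}]+O(\mathbb E\omega_k^2).$$
By (16), $\sum_k|\partial_kg|^2\lesssim1/N$. So (F1) shows that $g$ is within $o(1)$, in Gibbs mean square, of a constant $\bar g$. Also, $\mathbb E[\omega\varphi(\omega)]=o(1)$ by (16). Hence
$$\varphi(\omega)=\bar g\,\varphi(0)+o(1),\qquad V(\omega)=\bar g\,\nabla\varphi(0)+o(1).\tag{17}$$

To find $\bar g$, take $v=0$, so that $\nabla\varphi(0)=0$. Apply (17) to $r\omega$, uniformly in $r\in[0,1]$. This gives
$$\frac{d}{dr}\varphi(r\omega)=-r\,\omega^\top C\omega\;\varphi(r\omega)+o(1).$$
Therefore $\bar g=\exp(-\frac12\mathbb E\,\omega^\top C\omega)+o(1)$.

Now (17) is exactly the lemma for complex exponentials $\Gamma$. A general $\Gamma$ and its gradient can be approximated by trigonometric polynomials on a large box, and (12) controls the complement. The last claim follows from $|\zeta-\zeta^-|=o(1)$. ∎

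By equicontinuity, Lemma 4 also applies to $f_g$ and $f_g'$ when $g$ is bounded and depends on the samples.

We also use an **averaging principle**. Call a symmetric statistic *stable* if it is within $o(1)$ of a function of $s^2,\dots,s^B$. Suppose that $Z=B^{-1}\sum_aA_a$, where the $A_a=O(1)$ are permuted along with the samples. Suppose also that $Z$ and $Z'$ are stable, and that $\mathbb E[A_1\mid s^2,\dots,s^B]=Z'+o(1)$. Then $Z=Z'+o(1)$. Indeed,
$$\mathbb E(Z-Z')^2=\mathbb E(Z-Z')(A_1-Z'),$$
and the right side tends to zero on replacing $Z$ and $Z'$ by their leave-one-out versions.

### C. A single regression

**Lemma 5.** *Uniformly in $i$,*
$$|\mathbb Ew_i-mJ_i|\to0,\quad\mathbb E\,\zeta_i^\top C\zeta_i\to\sigma^2,\quad\hat\gamma_i=\gamma+o(1),\quad\operatorname{tr}R_i/B=\gamma(1+\beta^2)+o(1).$$

*Proof.* Put $\bar w=\mathbb Ew$ and $\sigma_N^2=\mathbb E\,\zeta^\top C\zeta$. Let $\mathbb E_*$ average over $Y=s_i\,\bar w\cdot s+\sigma_NG$, with $s$ fresh. By Lemma 4, this is the asymptotic conditional law of the leave-one-out margin.

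The product of $R$ with the Hessian is the projector on $e_i^\perp$. Multiply this identity by a bounded deterministic $A$ and take the trace. Use Lemma 3, (12), the averaging principle and the relation $-f_\gamma'=\ell''/(1+\gamma\ell'')$, with $\ell''$ evaluated at $p_\gamma$. The result is
$$\frac{\operatorname{tr}A}B=\frac{\operatorname{tr}(ARC)}B\big(\lambda-\mathbb E_*f'_{\hat\gamma}(Y)\big)+o(1).\tag{18}$$

Next, take the inner product of (14) with $\zeta$. The right side is $\lambda\sigma_N^2+o(1)$, by (16). On the left, $\psi\,\zeta\cdot s=\psi\,\zeta^-\!\cdot s+\hat\gamma\psi^2+o(1)$. The averaging principle and Gaussian integration by parts give
$$\sigma_N^2\,\mathbb E_*f'_{\hat\gamma}+\hat\gamma\,\mathbb E_*f_{\hat\gamma}^2=\lambda\sigma_N^2+o(1).$$
Combining this with (18) for $A=I$,
$$\hat\gamma^2\,\mathbb E_*f_{\hat\gamma}(Y)^2=\kappa\sigma_N^2+o(1).\tag{19}$$

With high probability $\hat\gamma$ lies in a fixed compact subset of $(0,\infty)$. On that set the left side of (19) has $\hat\gamma$-derivative bounded below, because $Y$ is tight. Hence $\hat\gamma=\gamma_N+o(1)$ for a deterministic $\gamma_N$, and $\sigma_N\gtrsim1$.

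Taking the expectation of (14) and using Lemma 4, we also find
$$\mathbb E_*[s_is\,f_{\gamma_N}(Y)]-\lambda C\bar w=o(1)\quad\text{on }e_i^\perp.\tag{20}$$

For $v\perp e_i$ and $u,t>0$, define
$$\Phi(v,u,t)=\mathbb E\min_x\Big[\ell(x)+\frac t{2u}(x-s_i\,v\cdot s-uG)^2\Big]-\frac{\kappa ut}2+\frac\lambda2(v^\top Cv+u^2).$$
This function is strongly convex in $(v,u)$ and concave in $t$. With $g=u/t$, and $f_g$ evaluated at $s_i\,v\cdot s+uG$, its derivatives are
$$\nabla_v\Phi=\lambda Cv-\mathbb E[s_isf_g]\ \text{ on }e_i^\perp,\qquad\partial_t\Phi=\frac{g^2\mathbb Ef_g^2-\kappa u^2}{2u},$$
$$\partial_u\Phi=u(\lambda-\mathbb Ef_g')-\frac t2\Big(\frac{g^2\mathbb Ef_g^2}{u^2}+\kappa\Big).$$

By (18)–(20), the gradient is $o(1)$ at $(\bar w,\sigma_N,\sigma_N/\gamma_N)$. It is also $o(1)$ at $(mJ_i,\sigma,\sigma/\gamma)$. This follows from Lemma 2, equations (8), and the consequence of (F2)
$$CJ_i=(1+\beta^2)(C-I)e_i+\beta^2e_i+o(1).\tag{21}$$

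The map $(\nabla_{v,u}\Phi,-\partial_t\Phi)$ is monotone, and strongly so in $(v,u)$. Both points are bounded, so $|\bar w-mJ_i|+|\sigma_N-\sigma|\to0$. Then (19) gives $\gamma_N\to\gamma$. Finally, take $A=K$ in (18) and use $\tau(K)\to1+\beta^2$. ∎

### D. Correlation between regressions

Let $\Xi$ have columns $\zeta_i$. From now on $\psi$ denotes the vector of all $N$ residuals of the first sample. By Lemmas 3 and 5, $\psi_j=\psi_j^\circ+o(1)$, where
$$\psi^\circ_j=s_jf_\gamma\big(s_j(mJ_j+\zeta_j^-)\cdot s\big).$$

We compare the in-sample and out-of-sample residual correlations,
$$\hat M=\frac1B\sum_as^a\psi^{a\top},\qquad M=\mathbb E[s\,\psi^{\circ\top}\mid s^2,\dots,s^B].$$
The averaging principle and (21) give $\hat\eta_j=\eta+o(1)$, so (14) evaluates $\hat M$. Lemmas 2 and 4 give
$$Me_j=\mathbb Ef\,e_j+\lambda m(1+\beta^2)(C-I)e_j+\mathbb Ef'\,C\zeta_j+o(1).$$
Using (8) and (21), we obtain, with error $o(1)$ in each column,
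$$\hat M=\eta I+\lambda CW,\qquad M=\eta I+\lambda CW-\frac\kappa\gamma C\Xi.\tag{22}$$

Let $b$ be a symmetric vector statistic with $|b|=O(1)$ and $|b-b^-|=o(1)$. By symmetry,
$$\mathbb E\,b\cdot\hat Me_j=\mathbb E[\psi_j\,b\cdot s]=\mathbb E\,b^-\!\cdot Me_j+\mathbb E[\psi_j(b-b^-)\cdot s]+o(1).$$
Together with (22), this gives the sum rule
$$\frac\kappa\gamma\,\mathbb E[b\cdot C\zeta_j]=\mathbb E[\psi_j\,(b-b^-)\cdot s]+o(1).\tag{23}$$

For $b=K\zeta_j$, Lemmas 3 and 5 show that the right side tends to $\gamma(1+\beta^2)\mathbb Ef^2$. Hence
$$\mathbb E|\zeta_j|^2\to(1+\beta^2)\sigma^2.\tag{24}$$

To compute $\tau(\Xi^2)$, we need one more concentration property.

**Lemma 6.** *We have $\mathbb E\|\Xi\|^2=o(N)$. Moreover, $\Theta_i:=\psi^\top R_i^-s/B$ equals $\bar\Theta_i+o(1)$, where $\bar\Theta_i=\operatorname{tr}(R_i^-M)/B$ does not depend on the first sample.*

*Proof.* Let $\phi_j=g(s_j,(L^\top s)_j)$, where $L$ has zero diagonal and $g$ is bounded with two bounded derivatives. For $k\ne j$ we have $\partial_k\phi_j=g'L_{kj}+O(L_{kj}^2)$, where $g'$ is evaluated at the current configuration. Therefore, pointwise and for every vector $z$,
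$$\sum_k(z\cdot\partial_k\phi)^2\lesssim\Big(1+\|L\|^2+\sum_{kj}L_{kj}^4\Big)|z|^2.\tag{25}$$

Let $r_{ij}$ be the correlation coefficient of $(Z_i,Z_j)$ in Lemma 4. Taking $b=\zeta_i$ in (23) and using (8) gives
$$r_{ij}\,\mathbb Ef^2=\mathbb E\,\psi_i^\circ\psi_j^\circ+o(1).$$
Expand $F(y,h,x)=yf_\gamma(y(mh+\sigma x))$ in orthonormal Hermite polynomials of $x$, with coefficients $F_n(y,h)$. By Lemma 4 and Mehler's formula,
$$\mathbb E\,\psi_i^\circ\psi_j^\circ=\sum_{n\ge0}r_{ij}^n\,\langle F_n(s_i,h_i)F_n(s_j,h_j)\rangle+o(1).$$
The tails of this series are uniformly small, because $\partial_xF$ is bounded.

By (F1) and (25) with $L=J$, the covariance matrix of $(F_n(s_j,h_j))_j$ has bounded norm. Its entries are therefore $o(1)$ for all but $o(N^2)$ pairs. By Lemma 2, the means tend to the Hermite coefficients of $\bar F(x)=\mathbb EF(y,yU,x)$, where $y$ is an independent fair sign. The constant coefficient vanishes. For all but $o(N^2)$ pairs we thus have
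$$|r_{ij}|\,\mathbb Ef^2\le|r_{ij}|\,\mathbb E\bar F(G)^2+o(1).$$

The variable $F(y,yU,G)$ has sign $y$, so it is not a function of $G$ alone. Hence $\mathbb E\bar F(G)^2<\mathbb Ef^2$, and $r_{ij}\to0$ for those pairs. With (16), this gives $\mathbb E\|\Xi^\top C\Xi\|_F^2=o(N^2)$, which proves the first claim.

For the second claim, condition on the other samples and put $L=mJ+\Xi^-$. The discrete product rule gives
$$\sum_k\big(\partial_k(\psi^{\circ\top}R_i^-s)\big)^2\lesssim|R_i^-\psi^\circ|^2+\sum_k(R_i^-s\cdot\partial_k\psi^\circ)^2+\sum_k|\partial_k\psi^\circ|^2.$$
By (25), the right side is $\lesssim N(1+\|L\|^2+\sum L_{kj}^4)$. Its expectation is $o(N^2)$, by the first claim and (16). Now apply (F1), and replace $\psi^\circ$ by $\psi$. ∎

Apply (23) to $b=K\Xi^\top e_j$, which is admissible by (16) and Lemma 3. For this choice, $b\cdot C\zeta_j=(\Xi^2)_{jj}$. Averaging over $j$ and using Lemma 3,
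$$\frac\kappa\gamma\,\mathbb E\tau(\Xi^2)=\frac1N\sum_i\mathbb E\big[(Ks)_i\,\psi_i\,\Theta_i\big]+o(1).$$
Replace $\Theta_i$ by $\bar\Theta_i$ and average over the first sample. The diagonals of $W$ and $\Xi$ vanish, so (22) gives $(KM)_{ii}=\eta(1+\beta^2)+o(1)$. Since $\gamma\eta=\kappa m$,
$$\mathbb E\tau(\Xi^2)=m(1+\beta^2)\,\frac1N\sum_i\mathbb E\bar\Theta_i+o(1).\tag{26}$$

It remains to find $\mathbb E\bar\Theta_i$. We do so by computing $\mathbb E\operatorname{tr}(R_i\hat M)/B$ in two ways. By symmetry and Lemmas 3 and 6, it equals
$$\mathbb E\frac{\Theta_i}{1+\gamma\ell''(\xi_i)}+o(1)=(1+\gamma\mathbb Ef')\,\mathbb E\bar\Theta_i+o(1)=(1-\kappa+\lambda\gamma)\,\mathbb E\bar\Theta_i+o(1).$$
By (22) and Lemma 5, it also equals
$$\kappa m(1+\beta^2)+\lambda\,\mathbb E\operatorname{tr}(R_iCW)/B+o(1).$$

Suppose $\kappa<\kappa_c$, so that $(m,\sigma,\gamma)$ stays bounded as $\lambda\downarrow0$. We have $\|R_i\|_F^2\le\|R_i\|\operatorname{tr}R_i$, and $\lambda\|R_i\|\le\|K\|$. By Cauchy–Schwarz, Lemma 5 and (24), the term containing $\lambda$ is asymptotically at most $c\sqrt\lambda$, with $c$ independent of $\lambda$. Substituting in (26),
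$$\limsup_{N\to\infty}\left|\mathbb E\tau(\Xi^2)-\frac{(1+\beta^2)^2m^2\kappa}{1-\kappa+\lambda\gamma}\right|\le c\sqrt\lambda.\tag{27}$$

By Lemma 3, omitting one sample changes $\tau(\Xi^2)$ by $O(1/N)$. It therefore concentrates, by (15). Also $\tau(J\Xi)=o(1)$, by (16). Lemma 5, (24) and (27) now give the three limits (5) for the penalised estimator, up to errors that vanish as $\lambda\downarrow0$.

### E. Removing the penalty, and separation

**Lemma 7.** *If $\kappa<1$, there is $c>0$ for which the following holds with probability tending to one. Every matrix $S'$ obtained by deleting at most $cN$ rows of $S$ satisfies $|S'v|^2\ge cN|v|^2$ for all $v$.*

*Proof.* Split $S$ into a block $S_1$ with at least $(1+\delta)N$ rows and a block $S_2$ with at least $\delta N$ rows. Apply (F4) to the whitened rows of $S_1$. By interlacing, every $S_1'$ obtained by deleting $\epsilon N$ rows has at most $2\epsilon N$ singular values below $c_1\sqrt N$. Let $E$ be the span of their right singular vectors. It is independent of $S_2$.

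Fix a unit vector $v$. By (12) and the Paley–Zygmund and Chernoff inequalities, at least $c_2N$ rows of $S_2$ have $|v\cdot s|\ge c_2$, with probability $1-e^{-c_2N}$. If $\epsilon\le c_2/2$, then $|S_2'v|\ge c_3\sqrt N$ after any deletion of $\epsilon N$ rows.

Choose $\theta>0$ so that $3\theta\|S\|\le c_3\sqrt N/2$ with high probability. For small $\epsilon$, a union bound covers all deletions from $S_1$, together with a $\theta$-net of the unit sphere of each $E$.

A unit vector within $\theta$ of $E$ is within $3\theta$ of the net, so $|S_2'v|\ge c_3\sqrt N/2$. Every other unit vector has $|S_1'v|\ge c_1\theta\sqrt N$. ∎

**The case $\kappa<\kappa_c$.** Write $w_i^\lambda$ for the penalised solutions. Use (24), Lemmas 1 and 5, and a union bound based on the fourth moments in (16). They give $\max_i|w_i^\lambda|\le r$ with high probability, where $r$ is independent of small $\lambda$.

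For $|w|\le r+1$, the bound on $\|S\|$ shows that all but $cN$ margins are bounded by a constant. By Lemma 7, all $N$ unpenalised objectives are strongly convex on this ball, with a constant independent of $\lambda$. Their gradients at $w_i^\lambda$ have norm at most $\lambda\|C\|r$.

For small $\lambda$, all the unpenalised minimisers therefore exist, are unique, and lie within $c'\lambda$ of $w_i^\lambda$. Letting $\lambda\downarrow0$ proves (5).

The same approximation and Lemma 6 give $\|J^*\|^2/N\to0$. The empirical mean of the couplings is thus $o(N^{-1/2})$, and
$$N(\sigma^*)^2=\tfrac12\tau(W^\top W)+\tfrac12\tau(W^2)+o(1)$$
in probability. This proves (6) and the formula for $\varepsilon_\kappa$.

**The case $\kappa>\kappa_c$.** We use a standard consequence of (F3):
$$\sqrt N|z|\lesssim|S^\top z|+\|z\|_1\quad\text{for all }z.$$
To see this, sort the entries of $z$ by magnitude into blocks of size $\delta N$. The Euclidean norms of all blocks after the first sum to at most $\|z\|_1/\sqrt{\delta N}$. Apply the lower bound in (F3) to the first block and the upper bound to the others.

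If regression $i$ is not separated, Gordan's alternative gives a probability vector $\pi$ with $\sum_a\pi_as_i^as^a=e_i$. Taking $z_a=\pi_as_i^a$ gives $|\pi|\lesssim N^{-1/2}$. The margins of any $w\perp e_i$ then satisfy
$$0=\sum_a\pi_a\xi^a\ge1-|\pi|\Big(\sum_a(1-\xi^a)_+^2\Big)^{1/2}.$$
So $B^{-1}\sum_a(1-\xi^a)_+^2\ge c$, with $c$ independent of $w$.

For $w=w_i^\lambda$, Lemmas 2–5 show that the expectation of this average tends to $\mathbb E(1-p_\gamma(X))_+^2$. By Lemma 1, this is arbitrarily small for small $\lambda$. Markov's inequality shows that the probability of non-separation tends to zero.

### F. Fitted fields and mean coupling

To include fitted fields, draw an independent fair sign $s_0$ for each sample. By spin-flip symmetry, $(s_0,s_0s)$ is a sample of the SK model with one extra uncoupled spin. Fitting a field is the same as using this spin as a covariate.

Property (F1) persists, and $C$ and $K$ acquire a $1\times1$ identity block. Lemma 2 holds for $i\ge1$ with the same proof. Set $w_0=0$ and $\psi_0=0$. The argument above then applies to the columns $i\ge1$, and the extra index changes each normalised trace by $o(1)$.

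Finally, let $0<\mu<1$. The transformation $s_i\mapsto x_is_i$, $J_{ij}\mapsto x_ix_jJ_{ij}$, with $x\in\{\pm1\}^N$, preserves separation. It also preserves the traces in (5), the norm $\|J^*\|$, the error $\varepsilon$ and the statistic (11).

Choose $x$ uniformly. The transformed law of $J$ has a likelihood ratio with respect to the law at $\mu=0$, and its second moment is
$$\mathbb E\exp\Big[\frac{\mu^2}{2N}\big((x\cdot x')^2-N\big)\Big]\le(1-\mu^2)^{-1/2},$$
where $x'$ is an independent copy of $x$. By Cauchy–Schwarz, events of vanishing probability at $\mu=0$ still have vanishing probability. All the limits above carry over, and Theorem 1 is proved. ∎

## VI. Conclusions

We have determined the temperature that PLM assigns to paramagnetic SK data when the sample size is proportional to the system size. Equation (6) has three parts: the inflated signal, the noise of each regression, and the covariance between the two estimates of a coupling. Together they make $T^*$ strictly smaller than $T$ and drive it to zero at the separation threshold (4).

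An inferred temperature near $1$ is therefore not by itself evidence of criticality, since data from any $T>1$ produce it at a suitable sample size. Within the SK model, the estimator (11) resolves this ambiguity.

Our analysis does not cover $T\le1$, $\mu\ge1$ or the boundary $\kappa=\kappa_c$. It concerns the temperature defined by the variance of the couplings. The susceptibility of the fitted model, also studied in [3], remains to be computed.
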